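\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dimt}{dim.trg}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Sht}{\mathrm{Sht}_{\mathcal{G},\mu}}
\newcommand{\Bun}{\mathrm{Bun}_G}
\newcommand{\GL}{\mathrm{GL}}
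\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ber}{\mathrm{Ber}}

\begin{document}

\title{Stacks of $p$-adic shtukas and Gauss norms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this article is to give a short proof of a theorem of Gleason: the map from the stack of bounded $p$-adic shtukas to $\mathrm{Bun}_G$ is fdcs, and its $\overline{\mathbb F}_p$-fibers are locally spatial kimberlites. We measure the distance from a point of a fiber to the reduced locus by the growth of one matrix. This function produces a formal cover of the fiber in a single step, and it replaces the structure theory of spatial kimberlites.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scholze's $p$-adic shtukas \cite{SW20} provide integral models for local Shimura varieties and their non-minuscule analogues. These models are the fibers of one map $\sigma$, from the stack of shtukas to the stack of $G$-bundles on the Fargues--Fontaine curve. Gleason \cite{Gle26} proved that $\sigma$ admits a $!$-pushforward and that its fibers resemble formal schemes in a strong sense. Both facts enter the comparison \cite{GHILZ26} between the local Langlands categories of Zhu and of Fargues--Scholze. We prove them here by direct estimates.

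\subsection{The main result.}
Let $E/\mathbb Q_p$ be a finite extension with uniformizer $\pi$ and residue field $\mathbb F_q$, and put $k=\overline{\mathbb F}_q$ and $\ast=\Spd k$. Fix a reductive group $G$ over $E$, a parahoric model $\cG$, a conjugacy class $\mu$ of geometric cocharacters with reflex field $F$, and $b\in G(\breve E)$. We write $\Sht\to\Spd O_{\breve F}$ for the stack of $\cG$-shtukas bounded by $\mu$, and $\sigma:\Sht\to\Bun$ for the special Newton polygon map. Its fiber over $\mathcal E_b:\ast\to\Bun$ is denoted $\Sht(b)$.

\begin{theorem}[{\cite[Theorem 1.1]{Gle26}}]\label{main}
In this setting:
\begin{enumerate}
\item The map $\sigma$ is representable in locally spatial diamonds, partially proper and locally of finite $\dimt$. Hence it is fdcs \cite[Definition 5.4]{Man22}, and $\sigma_!$ is defined on $\mathcal D_{\text{\rm\'et}}(\Sht,\Lambda)$ for every ring $\Lambda$ killed by a power of a prime $\ell\neq p$.
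\item $\Sht$ is an Artin v-stack.
\item $\Sht(b)$ is a locally spatial kimberlite, and its reduction is the affine Deligne--Lusztig variety $X_{\cG,\mu}(b)$.
\end{enumerate}
\end{theorem}

\subsection{The methods.}
The difficulty is that $X=\Sht(b)$ is rarely $\pi$-adic, and it comes with no visible ideal of definition. The proof in \cite{Gle26} shows that spatial kimberlites are stable under formal completions and fiber products, and that positive Banach--Colmez spaces, the groups $\widetilde G_b$, local models and bounded loop groups are (locally) spatial kimberlites. It then reaches $X$ by completing the loop group along a Newton stratum, going up one torsor and going down another. Along the way it uses G\"uthge's classicality theorem and the theory of meromorphic $G$-bundles \cite{GIZ23}.

We use none of this. A point of $X$ is given by two matrices: the Frobenius $A$, and an isomorphism $g$ with $\mathcal E_b$ on an annulus. The point lies in the reduced locus exactly when the leg is at $\pi=0$ and $g$ is meromorphic there. So we let $r(x)$ be the radius down to which $g$ grows no faster than a pole of a fixed order. The function $r$ is upper semicontinuous and vanishes exactly on the reduced locus. We take the product of all analytic points $x$, choosing at $x$ a pseudo-uniformizer of size about $r(x)$. The result is the required formally adic cover, and the quasicompactness statements that we need follow at once (\S\ref{sec:distance}). To see that the resulting v-sheaves are diamonds, we embed a pro-\'etale cover of each point in a finite-dimensional diamond, using wedge products of a Dieudonn\'e--Manin basis (\S\ref{sec:points}). This also gives the bound on $\dimt$, which is not spelled out in \cite[\S7]{Gle26}.

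Several ingredients are known, and we include their short proofs. Proposition \ref{chart} is Fargues' theorem in families, due to Gleason--Ivanov--Zillinger \cite{GIZ23}; see also \cite{Zha23}. Lemma \ref{plus} and Proposition \ref{prekimb} go back to \cite{Gle21}; see also \cite[\S2.1]{PR21}. Lemma \ref{norms} is in the style of \cite[\S1.10]{FF18}, and Lemma \ref{slopes} belongs to the slope theory of de Jong and Kedlaya \cite{dJ98,Ked05}. From \cite{Gle26} we borrow three ideas: descending spatiality along a universally open torsor, passing from fibers to families as in \cite[Lemma 13.5]{Sch17}, and treating points of characteristic $p$ through their generic Newton polygon. We do not revisit the general henselianity theorem of \cite[\S6]{Gle26}.

\section{Notation}

All v-stacks live on perfectoid spaces over $k$. We write $\W$ for the $O_E$-Witt vectors and $\varphi$ for the $q$-Frobenius. The $a_i$ in $\sum[a_i]\pi^i$ are called \emph{digits}. The symbol $T=\Spa(R,R^+)$ always denotes an affinoid perfectoid space, and $T^\Ber$ is its compact Hausdorff space of rank one points. We give $R$ the spectral norm, normalized by fixing the absolute value of a pseudo-uniformizer $\varpi$. We put $R^+_\red=R^+/R^{\circ\circ}$.

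A \emph{product of points} is a $T$ with $R^+=\prod_{i\in I}C_i^+$ and $R=R^+[1/\varpi]$, for geometric points $\Spa(C_i,C_i^+)$ and pseudo-uniformizers $\varpi=(\varpi_i)$. These form a basis of the v-topology \cite[\S1.1]{Gle24}. The set $I$ is dense in $T^\Ber=\beta I$, so closed conditions on $T$ can be checked at the points $i\in I$.

\subsection{Kimberlites}
We recall the vocabulary of \cite{Gle24}. For a perfect scheme $D$, the v-sheaves $D^\diamond$, $D^\lozenge$ and $D^{\diamond/\circ\circ}$ sheafify $D(R^+)$, $D(R)$ and $D(R^+_\red)$. The functor $\diamond$ is fully faithful \cite[Proposition 18.3.1]{SW20}. The \emph{reduction} of a small v-sheaf $X$ is $X^\red(R_0)=\mathrm{Hom}(\Spd R_0,X)$, for discrete perfect $k$-algebras $R_0$. A map $Y\to X$ is \emph{formally adic} if $(Y^\red)^\diamond=Y\times_X(X^\red)^\diamond$. A \emph{formalization} of $T\to X$ is an extension to $\Spd R^+$.

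One calls $X$ a \emph{prekimberlite} if its diagonal is closed and formally adic, every $T\to X$ has a formalization v-locally, $X^\red$ is a scheme, and $(X^\red)^\diamond\to X$ is a closed immersion. The open complement is $X^\an$. Already under the first two conditions, reducing formalizations gives a continuous map $\mathrm{sp}:|X|\to|X^\red|$ \cite[Proposition 4.14]{Gle24}. For a prekimberlite it also gives a map $X\to(X^\red)^{\diamond/\circ\circ}$, and $X$ is \emph{valuative} if this map is partially proper. In that case, for $U\subseteq X^\red$ open, $X_U:=\mathrm{sp}^{-1}(U)$ is a valuative prekimberlite with reduction $U$ \cite[Propositions 4.21, 4.34]{Gle24}. The definition of \cite[\S4]{Gle26} unwinds as follows.

\begin{definition}\label{def}
A valuative prekimberlite $X$ is a \emph{locally spatial kimberlite} if for every affine open $U\subseteq X^\red$:
\begin{enumerate}
\item[(a)] $X_U^\an$ is a spatial diamond;
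\item[(b)] every geometric point of $X_U$ has a formalization in $X_U$;
\item[(c)] there is a qcqs formally adic v-cover $\Spd H\to X_U$, where $H$ is a perfect adic ring with a finitely generated ideal of definition.
\end{enumerate}
\end{definition}

\subsection{Results that we quote}
From \cite{Sch17} we use the following.
\begin{enumerate}
\item[(D1)] A quasicompact map of small v-sheaves that is surjective on topological spaces is surjective (Lemma 12.11).
\item[(D2)] A sub-v-sheaf of a diamond is a diamond. A quasicompact injection is quasi-pro-\'etale, and its source is a locally spatial diamond if its target is. Torsors under locally profinite groups are quasi-pro-\'etale (11.10, 10.6, 11.20, 10.13).
\item[(D3)] A quasiseparated small v-sheaf is a locally spatial diamond if it has a basis of quasicompact open subsheaves and each of its points is in the image of a quasi-pro-\'etale map from a perfectoid space (Theorem 12.18).
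\item[(D4)] Smooth maps of analytic adic spaces and $\Spd k((t))\to\ast$ are cohomologically smooth, hence universally open (\S24, Proposition 23.11).
\end{enumerate}
We also use these standard facts about bundles and shtukas.
\begin{enumerate}
\item[(S1)] $\Bun$ is an Artin v-stack, so its diagonal is representable in locally spatial diamonds. Each of its geometric points is some $\mathcal E_b$ \cite[Theorems IV.1.19, III.2.2]{FS21}.
\item[(S2)] A $\cG$-shtuka over a geometric point, with leg $\xi=0$, is isomorphic to the trivial torsor with Frobenius $A\varphi$ for some $A\in\cG(\W(O_C)[1/\xi])$. Indeed, by (S1) it extends to the punctured adic spectrum of $\W(O_C)$, where $\cG$-torsors are algebraic \cite[Theorem 3.8]{Ked20} and therefore trivial \cite[Theorem 1.1]{Ans22}.
\item[(S3)] The Witt vector affine flag variety $\Fl_\cG$ is ind-perfectly projective \cite{BS17}. The local model, which defines $\mu$-boundedness, is closed in $\mathrm{Gr}_{\cG,O_F}$ and proper over $\Spd O_F$. Its special fiber is $\mathcal A^\diamond$, where $\mathcal A\subseteq\Fl_\cG$ is the admissible locus \cite[\S4, Theorem 6.16]{AGLR22}. The closed locus $X_{\cG,\mu}(b)=\{\gamma:\gamma^{-1}b\varphi(\gamma)\in\mathcal A\}$ in $\Fl_\cG$ is a scheme locally perfectly of finite type \cite{HV20}. Affine Deligne--Lusztig varieties for $\GL_n$ have finite dimension \cite[Theorem 3.1]{Zhu17}.
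\item[(S4)] The generic fiber of $\Sht(b)$ is \'etale over a Schubert variety in the $B_{\mathrm{dR}}^+$-Grassmannian. So it is a locally spatial diamond of finite $\dimt$ over $\Spd\breve F$, with a bound depending only on $\mu$ \cite[Proposition 23.3.3]{SW20}, \cite[\S IX.3]{FS21}.
\item[(S5)] The Banach--Colmez space of sections of the bundle attached to an isocrystal is representable in locally spatial diamonds and of finite $\dimt$ over $\ast$. It has the form $\underline V\times\BC^{>0}$, where $V$ is the space of Frobenius invariants of the isocrystal itself and $\BC^{>0}\setminus\{0\}$ is a spatial diamond \cite[II.2.5, II.2.16, II.3.5, II.3.7]{FS21}.
\end{enumerate}

\section{Gauss norms}

Fix $T=\Spa(R,R^+)$. For $0<\rho<1$ put $|\sum[a_i]\pi^i|_\rho=\sup|a_i|\rho^i$. The norm of a matrix is the largest norm of an entry. For an interval $I\subseteq[0,1)$, let $B_I$ be the ring of functions on the part of $\mathcal Y_T$ with radii in $I$. Thus $B_{[0,\rho]}$ consists of the elements of $\W(R)$ with $|a_i|\rho^i\to0$, and $B_{[\rho,\tau]}$ is the completion of $\W(R^+)[1/\pi[\varpi]]$ for $\max(|\cdot|_\rho,|\cdot|_\tau)$. We write $B_\rho=B_{[\rho,\rho]}$.

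We recall the basic properties of these rings \cite[\S5]{KL15}, \cite[Chapitre 1]{FF18}. Finite sums $\sum[a_i]\pi^i$ are dense, and restriction to $B_\rho$ is injective. We have $|\varphi f|_\rho=|f|_{\rho^{1/q}}^q$. For a function on a disc, $|f|_\rho$ is nondecreasing in $\rho$. For $f\in B_\rho$, the function $x\mapsto|f_x|_\rho$ is continuous on $T^\Ber$ with maximum $|f|_\rho$.

Let $B_\rho^+(R^+)$ be the closure of $\W(R^+)[1/\pi]$ in $B_\rho$. Since elements of $R^+$ have norm at most $1$,
\begin{equation}\label{convex}
|f|_{\rho^\theta}\le|f|_\rho^\theta\qquad\text{for }f\in B_\rho^+(R^+)\text{ and }0<\theta\le1.
\end{equation}
In particular $B_\rho^+(R^+)\subseteq B_{[\rho,1)}$. These rings are functorial for all continuous maps $R^+\to R'^+$: such a map does not increase norms once the norm of $R'$ is normalized so that the image of $\varpi$ has norm at most $|\varpi|$.

If $f\in\W(R)[1/\pi]$ and $|f|_\rho<\rho^j$, then the digits of $f$ of index $\le j$ lie in $R^{\circ\circ}$. By approximating to within $\rho^j$ for each $j$, we deduce three facts. Reduction of digits extends to a ring map
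\[B_\rho^+(R^+)\to\W(R^+_\red)[1/\pi],\qquad f\mapsto\bar f.\]
An element $f\in B_\rho^+(R^\circ)$ lies in $B_\rho^+(R^+)$ if and only if $\bar f$ has digits in $R^+_\red$. Finally,
\begin{equation}\label{intersection}
B_\rho^+(R^+)\cap B_{[0,\rho]}=\W(R^+).
\end{equation}

\begin{lemma}\label{norms}
\leavevmode
\begin{enumerate}
\item For $f\in B_\rho$, the set of $x\in T^\Ber$ with $f_x\in B_{[0,\rho]}$ is closed. If it is all of $T^\Ber$, then $f\in B_{[0,\rho]}$.
\item If $f\in B_{(0,\rho]}$ and $|f|_\tau\le1$ for a sequence $\tau\to0$, then $f\in B_{[0,\rho]}$.
\item If $f\in B_{[\rho,1)}$ and $\limsup_{\tau\to1}|f|_\tau\le1$, then $f\in B_\rho^+(R^\circ)$.
\item If $f\in B_\rho^+(R^+)$ and $\pi^{c-1}\bar f\in\W(R^+_\red)$ for an integer $c\ge1$, then $|f|_\tau<\tau^{-c}$ for $\tau$ near $1$.
\item Let $T$ be a product of points. A family $f_i\in B_\rho^+(C_i^+)$ with $\sup|f_i|_\rho<\infty$ comes from an element of $B_\tau^+(R^+)$ for every $\tau>\rho$.
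\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu(f)$ be the distance from $f$ to the closed subring $B_{[0,\rho]}\subseteq B_\rho$. Adding an element of $\W(R)$ does not change digits of negative index, so $\nu(f)=\max_{i<0}|a_i|\rho^i$ for a finite sum. By density, for every $f$ the function $x\mapsto\nu(f_x)$ is continuous with maximum $\nu(f)$.

(2) The same formula gives $\nu(f)\le(\tau/\rho)|f|_\tau$ for $\tau<\rho$, so $\nu(f)=0$.

(3) Fix $j\geq 0$ and put $\lambda_\tau=\max(1,|f|_\tau)$, so that $\lambda_\tau\to1$. Choose finite sums $y_\tau$ with $|f-y_\tau|_\rho<\rho^j$ and $|y_\tau|_\tau\le\lambda_\tau$. The terms of index $>j$ have $\rho$-norm at most $\lambda_\tau(\rho/\tau)^{j+1}$, so for $\tau$ near $1$ we may drop them. The remaining digits have norm at most $\lambda_\tau\tau^{-j}$. The digits of $y_\tau-y_{\tau'}$ of index $\le j$ lie in $R^{\circ\circ}$, so the digits of $y_\tau$ also have norm at most $\lambda_{\tau'}\tau'^{-j}$. Letting $\tau'\to1$ gives $y_\tau\in\W(R^\circ)[1/\pi]$.

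(4) Write $f=y+f'$, where $|f'|_\rho\le1$ and $y\in\W(R^+)[1/\pi]$ is a finite sum. Then $|f'|_\tau\le1$ by \eqref{convex}, and the finitely many digits of $y$ of index $\le-c$ have norm $<1$.

(5) Approximate $f_i$ closely in $\W(C_i^+)[1/\pi]$ and drop the terms of index $<-j$. This gives $y_{ij}\in\pi^{-j}\W(C_i^+)$ with $|f_i-y_{ij}|_\tau\le(\rho/\tau)^j\sup_i|f_i|_\rho$. The elements $(y_{ij})_i\in\pi^{-j}\W(R^+)$ form a Cauchy sequence.
\end{proof}

\section{Frames}

\subsection{A chart for the stack of shtukas}
Fix a closed embedding $\cG\subseteq\GL_n$ given by a representation of the form $V\oplus V^\vee$. Then $\cG$ is closed in the space of all matrices, and $g^{-1}$ has the same entries as $g$, in a different order.

A leg over $T$ has an equation $\xi=[a]+\pi u$ with $u\in\W(R^+)^\times$ and $\rho_0:=|a|<1$. For $\rho>\rho_0$, the element $\xi$ is invertible in $B_\rho^+(R^+)$ and $|\xi^{-1}|_\rho\le\rho^{-1}$. Let $P$ be the v-sheaf of legs over $O_{\breve F}$ together with a $\mu$-bounded matrix $A\in\cG(\W(R^\circ)[1/\xi])$. The local model is quasicompact over $\Spd O_F$, so there is an $m$ such that $\xi^mA$ always has entries in $\W(R^\circ)$. Hence $|A^{\pm1}|_\rho\le\rho^{-m}$ for $\rho>\rho_0$. Put
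\[K^\circ(T)=\cG(\W(R^\circ)),\qquad K(T)=\cG(\W(R^+)).\]

Over an affinoid base, $T\mapsto\W(R^\circ)$ is a countable product of compactified unit balls, so it is affinoid perfectoid. It follows that $K^\circ\to\ast$ and $P\to\Spd O_{\breve F}$ are representable in spatial diamonds. Indeed, both become closed subsheaves of a finite power of this space, the second through $A\mapsto\xi^mA$.

\begin{proposition}\label{chart}
The map $P\to\Sht$ is a $K^\circ$-torsor, and it has a section over every product of points.
\end{proposition}

\begin{proof}
Let $(\mathcal P,\Phi)$ be a bounded shtuka over a product of points, and let $\mathcal V$ be the associated vector bundle of rank $n$. By (S2), at each $i$ there are a trivialization $h_i$ of $\mathcal P$ and a matrix $A_i$ with $\Phi(\varphi^*h_i)=h_iA_i$. The matrices $\xi^mA_i$ assemble to give $A\in P(T)$.

Fix $\rho>\rho_0$. Over the disc of radius $\rho^{1/q}$, write $\mathcal V$ as a direct summand of a free module, so that the $h_i$ become rectangular matrices. On the circle of radius $\rho$, the map $\Phi^{-1}$ is given by a matrix $L$ over $B_\rho$, and $\varphi(h_i)=Lh_iA_i$. Thus
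\begin{equation}\label{estimate}
|h_i|_{\rho^{1/q}}^q\le|L|_\rho\,\rho^{-m}|h_i|_\rho\le|L|_\rho\,\rho^{-m}|h_i|_{\rho^{1/q}}.
\end{equation}
So $|h_i|_{\rho^{1/q}}$ is bounded independently of $i$, and the $h_i$ assemble digit by digit over the disc of radius $\rho$. Letting $\rho\to1$, we get a section $h$ of $\mathcal V^n$ over $\mathcal Y_T$. It lies in the closed subspace $\mathcal P$ and satisfies $\Phi(\varphi^*h)=hA$, since both hold at every $i$.

Now let $T$ be arbitrary, and let $h$ be an isomorphism between the shtukas of $A$ and $A'$. Then \eqref{estimate} applies to $h$ with $L=A'^{-1}$, and gives $|h|^{q-1}_{\rho^{1/q}}\le\rho^{-2m}$. Letting $\rho\to1$ shows that $h\in K^\circ(T)$.
\end{proof}

\begin{corollary}\label{separated}
The map $\sigma$ is partially proper. For every affinoid perfectoid $S\to\Bun$, the v-sheaf $P_S=P\times_{\Bun}S$ is a quasiseparated locally spatial diamond.
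\end{corollary}

\begin{proof}
Equality of legs is a closed condition. Two points of a fiber of $\sigma$ with the same leg are given v-locally by matrices $A,A'$ and some $h\in G(B_{[\rho,1)})$ with $hA=A'\varphi(h)$. They are isomorphic, and then uniquely so, exactly when $h$ has entries in $B_{[0,\rho]}$. By Lemma \ref{norms}.(1), $\sigma$ is separated. The valuative criterion holds because neither stack depends on $R^+$.

The v-sheaf $P\times S$ is a locally spatial diamond, hence so is $P_S$ by (S1). It is quasiseparated because $P\to\Sht$ and $\sigma$ are.
\end{proof}

\subsection{Frames and formalizations}
From now on we write $X=\Sht(b)$ and $D=X_{\cG,\mu}(b)$. A \emph{frame} of $x\in X(T)$ is a lift of its shtuka to $P$. It describes $x$ by its leg and a pair $(A,g)$ with
\[g\in G(B_{[\rho,1)}),\qquad gA=b\varphi(g).\]
The formula $g=b\varphi(g)A^{-1}$ extends $g$ to all radii $\rho>\rho_0$. A change of frame replaces $g$ by $gh$ with $h\in K^\circ(T)$, and this does not change $|g|_\rho$.

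For a suitable $m'$ we have $|g|^q_{\tau^{1/q}}=|b^{-1}gA|_\tau\le\tau^{-m'}|g|_\tau$. Iterating this shows that $|g|_\tau$ is bounded on $[\rho,1)$, and then that its $\limsup$ at $1$ is at most $1$. By Lemma \ref{norms}.(3), $g\in G(B_\rho^+(R^\circ))$. We call the frame a \emph{$+$-frame} if $g\in G(B_\rho^+(R^+))$. This means that $\bar g$ has digits in $R^+_\red$, which can be tested at geometric points. For a $+$-frame, $\xi^mA$ has entries in $\W(R^+)$ by \eqref{intersection}.

\begin{lemma}\label{plus}
\leavevmode
\begin{enumerate}
\item The $+$-frames form a $K$-torsor $\widetilde X\to X$, with a section over every product of points.
\item There is an injection $D^\diamond\to X$. A $+$-framed point lies in $D^\diamond$ if and only if $\rho_0=0$ and $g$ has entries in $B_{[0,\rho]}[1/\pi]$.
\item A $+$-framed point has a formalization, whose restriction to $\Spd R^+_\red$ is given by $\bar g\in D(R^+_\red)$.
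\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{intersection}, two $+$-frames differ by an element of $K$. Over a product of points, choose any frame. Let $\kappa_i$ be the residue field of $O_{C_i}$, and let $\kappa_i^+\subseteq\kappa_i$ be the image of $C_i^+$. This is a strictly henselian valuation ring, and $\Fl_\cG(\kappa_i^+)=\Fl_\cG(\kappa_i)$ by (S3). So there is $\bar h_i\in\cG(\W(\kappa_i))$ with $\bar g_i\bar h_i\in G(\W(\kappa_i^+)[1/\pi])$. Lift it to $h_i\in\cG(\W(O_{C_i}))$ along a section of $O_{C_i}\to\kappa_i$. Then $h=(h_i)$ lies in $K^\circ(T)$, and $gh$ belongs to a $+$-frame.

(2) Send $\gamma\in G(\W(R^+)[1/\pi])$ to the point with leg $\pi=0$ and $+$-frame $(\gamma^{-1}b\varphi(\gamma),\gamma)$. The claims follow from (1) and \eqref{intersection}.

(3) Push the leg, $A$ and $g$ forward along continuous maps $R^+\to R'^+$. Only $\mu$-boundedness needs an argument. The bounded locus in $\Spd R^+$ is closed and contains $T$. So it contains the image of $\Spd O_C$ for every rank one geometric point of $T$. The specializations of these points are Zariski dense in $\Spec R^+_\red$. Hence $\bar A$ lies over $\mathcal A$, and the bounded locus is everything.
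\end{proof}

\begin{proposition}\label{prekimb}
The v-sheaf $X$ is a valuative prekimberlite with $X^\red=D$.
\end{proposition}

\begin{proof}
Consider $f:\Spd R_0\to X$ with $R_0$ discrete and perfect. The space $\Spd R_0\times\Spd k((t))$ is affinoid perfectoid, so $f$ has a $+$-frame on some affinoid v-cover $T$ of it. Choose $\theta>0$ and an integer $c$ such that on $T$
\[\rho_0<\rho\quad\text{and}\quad|\pi^cg|_\rho\le1,\qquad\text{where }\rho=|t|^\theta.\]
These conditions depend neither on the frame nor on the normalization of the norm. Hence they hold at each geometric point $\Spa(C,O_C)\to\Spd R_0$ for \emph{every} pseudo-uniformizer $t\in C$. Letting $t\to0$, Lemma \ref{norms}.(2) and (1) show that $\rho_0=0$ and that $\pi^cg$ has entries in $B_{[0,\rho]}$ over $T$. So $f$ factors through $D^\diamond$, and $X^\red=D$ because $\diamond$ is fully faithful.

The diagonal of $X$ is closed by Corollary \ref{separated}. It is formally adic because $D^\diamond\to X$ is injective and reduction commutes with products. Formalizations exist v-locally by Lemma \ref{plus}. So $\mathrm{sp}$ is defined, and it is computed by $\bar g$.

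For an affine open $U\subseteq D$, choose an integer $c\ge1$ such that
\begin{equation}\label{c}
\pi^{c-1}\gamma\text{ has integral entries for all points }\gamma\text{ of }U.
\end{equation}
In the open subsheaf $X_U$, the subsheaf $D^\diamond\cap X_U=U^\diamond$ is cut out by the conditions that $\rho_0=0$ and that $\pi^cg$ has entries in $B_{[0,\rho]}$. These are closed by Lemma \ref{norms}.(1), so $X$ is a prekimberlite.

Finally, $X\to\ast$ is partially proper. A point of $D^{\diamond/\circ\circ}(R,R^+)$ is determined by its restriction to $\Spa(R,R^\circ)$, since $D$ is separated and $R^+_\red\subseteq R^\circ_\red$. So $X$ is valuative (cf.\ \cite[Proposition 4.32]{Gle24}).
\end{proof}

\section{The distance to the reduced locus}\label{sec:distance}

Fix an affine open $U\subseteq D$ and $c$ as in \eqref{c}.

\begin{definition}
For a geometric point $x:\Spa(C,C^+)\to X_U$ with frame $(A,g)$, put
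\[r(x)=\inf\{\rho\in(\rho_0,1):|g|_\rho<\rho^{-c}\}.\]
\end{definition}

This set is nonempty by Lemma \ref{norms}.(4), and it contains $(r(x),1)$ by \eqref{convex}. It does not depend on the frame. Replacing the absolute value of $C$ by a power replaces $r(x)$ by the same power, so a condition such as $r(x)<|t|$, for $t\in C$, is intrinsic.

\begin{lemma}\label{radius}
We have $r(x)=0$ if and only if $x$ lies in $U^\diamond$. For every $T\to X_U$, the function $r$ is upper semicontinuous on $T^\Ber$, so it has a maximum, which is $<1$.
\end{lemma}

\begin{proof}
On $U^\diamond$ we have $\rho_0=0$ and $|g|_\rho\le\rho^{1-c}$, so $r=0$. The converse follows from Lemma \ref{norms}.(2) and Lemma \ref{plus}.(2). For semicontinuity we may pass to a v-cover of $T$ that has a frame. For fixed $\rho$, the locus $\rho_0(x)<\rho$ is open, and $|g_x|_\rho$ is continuous on it. So the locus where moreover $|g_x|_\rho<\rho^{-c}$ is open. The union of these loci over $\rho<\tau$ is $\{r<\tau\}$.
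\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{cover}
There are a perfect $\varpi$-adic ring $H$ and a qcqs formally adic v-cover $\Spd H\to X_U$ on which $|\varpi|^2\le r$. Moreover, $X_U^\an$ is qcqs.
\end{proposition}

\begin{proof}
Represent each $i\in I:=|X_U^\an|$ by a geometric point $x_i:\Spa(C_i,C_i^+)\to X_U$, with leg $\xi_i$ and $+$-frame $(A_i,g_i)$. Since $0<r(x_i)<1$, there is $\varpi_i\in C_i$ with
\[|\varpi_i|^2\le r(x_i)<|\varpi_i|.\]
Let $T=\Spa(R,R^+)$ be the corresponding product of points, with $|\varpi|=1/2$.

The legs have radius less than $1/2$, so they assemble to a leg $\xi=(\xi_i)$ over $T$. The $\xi_i^mA_i$ assemble to a matrix $\xi^mA$ over $\W(R^+)$. Since $|g_i|_{1/2}\le2^c$, Lemma \ref{norms}.(5) assembles the $g_i$ to a matrix $g$ over $B_\tau^+(R^+)$ for $\tau>1/2$. The equations of $\cG$, the identity $gA=b\varphi(g)$ and $\mu$-boundedness hold at every $i$, hence over $T$. So $(A,g)$ is a $+$-frame of a point of $X(T)$, and we obtain a map $\Spd R^+\to X$.

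This map lands in $X_U$. Indeed, as $D$ is separated, the preimage of $U$ in $\Spec R^+_\red$ is the nonvanishing locus of finitely many elements of $R^+$. They generate the unit ideal in each $C_i^+$, hence in $R^+$.

The set $\{r<1/4\}$ is open in $T^\Ber$ and misses the dense subset $I$, so it is empty. Put $H=R^+\times\mathcal O(U)$, with $\varpi=0$ on the second factor. Then $|\varpi|^2\le r$ on
\[\Spd H=\Spd R^+\sqcup U^\diamond.\]
In particular $T$ maps to $X_U^\an$. Its complement $\{\varpi=0\}$ maps to $U^\diamond$ by Lemma \ref{plus}.(3). So $\Spd H\to X_U$ is formally adic. It is separated because $\Spd H$ is.

For an affinoid perfectoid $S$ with pseudo-uniformizer $t$, put
\[\Omega_t=\{|\varpi|^2\le|t|\}\subseteq\Spd H\times S.\]
This is a rational subset of the affinoid perfectoid space $(\Spec H)^\diamond\times S$, so it is quasicompact. Given $S\to X_U$, Lemma \ref{radius} lets us choose $t$ with $r<|t|$ on $S$. Then $\Spd H\times_XS$ is a closed subsheaf of $\Omega_t$. Hence $\Spd H\to X_U$ is quasicompact. It hits every point, so it is a v-cover by (D1). Finally, $T\to X_U^\an$ is a qcqs v-cover by an affinoid, so $X_U^\an$ is qcqs.
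\end{proof}

\begin{proposition}\label{basis}
Let $S$ be affinoid perfectoid. Then $X\times S$ and $X_U^\an$ have bases of quasicompact open subsheaves.
\end{proposition}

\begin{proof}
Both v-sheaves are quasiseparated. By (D1), an open surjection onto a quasiseparated v-sheaf carries a basis of quasicompact opens to another one. We apply this twice.

By Lemma \ref{radius}, the loci $O_t=\{r<|t|\}$ form an open cover of $X_U\times S$ as $t$ runs over the pseudo-uniformizers of $S$. By Proposition \ref{cover}, $O_t$ lies in the image of $\Omega_t$, which is a quasicompact subsheaf of $X\times S$. The preimage of this subsheaf in $\widetilde X\times S$ is a quasicompact subsheaf of $P_S$. So it is a spatial diamond, by Corollary \ref{separated} and (D2). Letting $t$ and $U$ vary, we see that $\widetilde X\times S$ is a locally spatial diamond.

The group $K$ is the limit of the groups $K_j(T)=\cG(\W(R^+)/\pi^j)$. These come from smooth affine $k$-schemes, the Greenberg transforms of $\cG$, and the transition maps are surjective. For any $T$ we have $|K\times T|=\varprojlim|K_j\times T|$, so (D4) shows that $K\to\ast$ is universally open. Hence the $K$-torsor $\widetilde X\times S\to X\times S$ is open, which proves the first claim.

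For the second claim, take $S=\Spd k((t))$ and use the open surjection $X_U^\an\times S\to X_U^\an$.
\end{proof}

\section{Quasi-pro-\'etale points}\label{sec:points}

Put $s=n!$ and $\psi=\varphi^s$, and let $E_s/E$ be the unramified extension of degree $s$. Over a geometric point, consider the rings
\[\cB=\bigcup_{\rho>0}B_{[0,\rho]}[1/\pi],\qquad\cR=\bigcup_{\rho>0}B_{(0,\rho]},\qquad\widehat\cB=\W(C)[1/\pi].\]
The ring $\cB$ is a dense subfield of $\widehat\cB$. A \emph{$\psi$-module} is a finite-dimensional $\cB$-vector space $N$ with a bijective $\psi$-linear operator $\Psi$. Its \emph{slopes} are the Dieudonn\'e--Manin slopes of $N\otimes\widehat\cB$, where $\pi^d\psi$ has slope $d$.

\begin{lemma}\label{slopes}
Let $N$ be a $\psi$-module.
\begin{enumerate}
\item If all slopes are $\le0$, then every $\Psi$-invariant $v\in N\otimes\widehat\cB$ lies in $N$.
\item If all slopes are $\ge0$, then every $\Psi$-invariant $v\in N\otimes\cR$ lies in $N$.
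\end{enumerate}
\end{lemma}

\begin{proof}
There is a $\W(C)$-lattice stable under $\Psi^{-1}$ in case (1), and under $\Psi$ in case (2). By density it has a basis in $N$. In this basis $\psi(v)=Lv$, respectively $v=L\psi(v)$, where $L$ is a matrix over some $B_{[0,\rho]}$. Put $\lambda=\max(1,|L|_\rho)$ and $Q=q^s$.

(1) We may assume that $v$ is integral. Let $\|\cdot\|_\tau$ be the Gauss norm on $\W(C)/\pi^j$, and take $\tau=\rho^{1/Q}$. Then $\|v\|_\tau^Q\le\lambda\|v\|_\rho\le\lambda\|v\|_\tau$. This bounds $\|v\|_\tau$ independently of $j$, so $v$ has entries in $B_{[0,\rho]}$.

(2) Shrink $\rho$ so that $v$ has entries in $B_{(0,\rho]}$. For $\tau\le\rho$ we have $\lambda|v|_{\tau^Q}\le(\lambda|v|_\tau)^Q$. Choose an integer $a$ with $\lambda|v|_\rho\le\rho^{-a}$. Then $|\pi^av|_\tau\le1$ for all $\tau=\rho^{Q^j}$, and Lemma \ref{norms}.(2) applies.
\end{proof}

Let $(A,g)$ be a frame of a geometric point of $X$ with leg $\pi=0$. Let $M=\cB^n$ with $\Psi=(A\varphi)^s$. By Dieudonn\'e--Manin, $M\otimes\widehat\cB$ has a basis $e$ with
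\begin{equation}\label{DM}
\Psi e_i=\pi^{d_i}e_i,\qquad sm\ge d_1\ge\dots\ge d_n\ge-sm,\qquad d_i\in\mathbb Z.
\end{equation}
For $\alpha\subseteq\{1,\dots,n\}$ put $e_\alpha=\bigwedge_{i\in\alpha}e_i$ and $d_\alpha=\sum_{i\in\alpha}d_i$. Call $\alpha$ \emph{extremal} if $d_\alpha$ is maximal among subsets of its size. In that case $e_\alpha\in\bigwedge^{|\alpha|}M$, by Lemma \ref{slopes}.(1) applied to $\pi^{-d_\alpha}\Psi$. The equation $\Psi e_\alpha=\pi^{d_\alpha}e_\alpha$ then enlarges the radius of convergence, so $e_\alpha$ has coordinates in $B_{[0,1)}[1/\pi]$.

\begin{lemma}\label{flags}
Let $M'$ be a $\psi$-module and $u:M\otimes\cR\to M'\otimes\cR$ an equivariant isomorphism. If $u(e_\alpha)\in\bigwedge^{|\alpha|}M'$ for all extremal $\alpha$, then $u(M)=M'$.
\end{lemma}

\begin{proof}
Let $w_l=e_1\wedge\dots\wedge e_l$. The kernels of $v\mapsto v\wedge w_l$ form a full $\Psi$-stable flag in $M$, whose graded pieces have slopes $d_1,\dots,d_n$. Kernels commute with extension of scalars from the field $\cB$. So the $u(w_l)$ define a full stable flag in $M'$, and $u$ respects the two flags. Since $u(w_l)$ and $w_l$ have the same eigenvalue, the graded pieces in $M'$ also have slopes $d_1,\dots,d_n$. The $\psi$-module of flag-preserving maps $M\to M'$ has slopes $d_i-d_j$ for $i\le j$. These are $\ge0$, so Lemma \ref{slopes}.(2) applies to $u$.
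\end{proof}

\begin{proposition}\label{diamond}
Let $S$ be a geometric point. Then $X\times S$ is a locally spatial diamond, and $\dimt(X\times S\to S)$ is finite, with a bound that depends on $b$ only through the isocrystal $(\breve E^n,b\varphi)$. Moreover, $X_U^\an$ is a spatial diamond.
\end{proposition}

\begin{proof}
Let $Y$ be $X\times S$ or $X_U^\an$. In the second case put $S=\ast$. By Propositions \ref{cover} and \ref{basis} and by (D3), it suffices to show that each $y\in|Y|$ is in the image of a quasi-pro-\'etale map from a diamond, and in the first case to bound the $\dimt$ of that diamond over $S$. If the leg of $y$ has characteristic $0$, this is (S4). So assume that the leg is $\pi=0$.

Represent $y$ by a geometric point $T\to Y$, and choose a basis as in \eqref{DM} over $T$. Let $Y_0\subseteq Y$ be the image of $T$. Since $Y$ is quasiseparated, $Y_0\to Y$ is a quasicompact injection. For $\Spa(R,R^+)\to Y_0$, completing the vector bundle of the shtuka along $\pi=0$ gives a finite projective $\W(R)$-module $\mathcal L$. Let $Y_1\to Y_0$ parametrize the bases $e$ of $\mathcal L[1/\pi]$ that satisfy \eqref{DM} with the given $d_i$.

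In $\W(R)[1/\pi]$, the equation $\psi(a)=\pi^da$ has only the zero solution if $d\ne0$, and its solutions form $\underline{E_s}$ if $d=0$. So $Y_1\to Y_0$ is a torsor under the locally profinite group $J=\prod_j\GL_{n_j}(E_s)$, where the $n_j$ are the multiplicities of the slopes. Thus $Y_1\to Y$ is separated and quasi-pro-\'etale, and its image contains $y$.

Let $\cN$ be the perfect scheme of lattices $\mathcal L\subseteq\W[1/\pi]^n$ with
\[\pi^{sm}\mathcal L\subseteq\mathrm{diag}(\pi^{d_i})\,\psi(\mathcal L)\subseteq\pi^{-sm}\mathcal L.\]
It is a finite union of affine Deligne--Lusztig varieties for $\GL_n$ over $E_s$, so it has finite dimension. Consider the Banach--Colmez space
\[\BC=\prod_{\alpha\text{ extremal}}\Big\{v\in{\textstyle\bigwedge^{|\alpha|}}B_{(0,1)}^n:(b\varphi)^sv=\pi^{d_\alpha}v\Big\}\]
and the map
\[z:Y_1\to S\times\cN^\lozenge\times\BC\]
that records the point of $S$, the lattice $\mathcal L$ in the basis $e$, and the vectors $ge_\alpha$. These vectors do not depend on the frame. They are defined on all of $Y_1$: v-locally every basis is a $\underline J$-translate of the one chosen over $T$, and $J$ preserves the $E_s$-span of the extremal $e_\alpha$ of each size.

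We claim that $z$ is injective. As $Y_1$ is separated, we can check this on geometric points. Suppose that $(A,g,e)$ and $(A',g',e')$ have the same image, and put $u=g'^{-1}g$. Then $u(e_\alpha)=e'_\alpha$ for extremal $\alpha$, so $u\in G(\cB)$ by Lemma \ref{flags}. The bases $ue$ and $e'$ differ by an element of $J$ that fixes every extremal $e'_\alpha$. This element is trivial, as one sees block by block, taking for $\alpha$ the preceding blocks together with one index of the next. So $ue=e'$. The lattices agree, so $u$ has no pole at $\pi=0$. Hence $u$ is an isomorphism of shtukas, and the two points coincide.

Suppose that $Y=X\times S$. The target of $z$ is a diamond of finite $\dimt$ over $S$, by (S3) and (S5). By (D2), $Y_1$ is a diamond, and it satisfies the same bound because injections have $\dimt$ zero. There are only finitely many possible tuples $(d_i)$, so the bound is uniform in $y$.

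Suppose that $Y=X_U^\an$, and write $\BC=\underline V\times\BC^{>0}$ as in (S5). If the component of $z$ in $\BC^{>0}$ vanished at a geometric point, every $ge_\alpha$ would have coordinates in $\breve E$. Lemma \ref{flags}, with $u=g$ and $M'=(\cB^n,(b\varphi)^s)$, would give $g\in G(\cB)$. The point would then lie in $D^\diamond$ by Lemma \ref{plus}.(2), which is absurd. So $Y_1$ injects into the diamond $\cN^\lozenge\times\underline V\times(\BC^{>0}\setminus\{0\})$, and it is a diamond by (D2).
\end{proof}

\section{The stack of shtukas.}

\begin{proof}[Proof of Theorem \ref{main}]
We start with (3). By Proposition \ref{prekimb}, $X$ is a valuative prekimberlite with reduction $X_{\cG,\mu}(b)$. Conditions (a) and (c) of Definition \ref{def} are Propositions \ref{diamond} and \ref{cover}. For (b), a geometric point of $X_U$ has a formalization in $X$ by Lemma \ref{plus}. It lands in $X_U$, because the closed point of the local scheme $\Spec C^+_\red$ maps to $U$.

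We turn to (1). The map $\sigma$ is partially proper by Corollary \ref{separated}. By \cite[Proposition 13.4]{Sch17}, it is representable in locally spatial diamonds as soon as $Y=\Sht\times_{\Bun}S$ is a locally spatial diamond for every strictly totally disconnected $S\to\Bun$. The v-sheaf $Y$ is quasiseparated, and we verify the two conditions of (D3).

For $t\in\pi_0(S)$, the fiber $Y_t$ is $\Sht(b_t)\times\Spa(C_t,C_t^+)$ for some $b_t$, by (S1). It is a locally spatial diamond by Proposition \ref{diamond}, and $Y_t\to Y$ is quasi-pro-\'etale. This gives the second condition.

For the first, let $y\in|Y_t|$, and let $W\subseteq Y$ be an open neighborhood of $y$. Choose a quasicompact open $V_t\subseteq W\cap Y_t$ containing $y$. The map $P_S\to Y$ is a $K^\circ$-torsor, and $P_S$ is a quasiseparated locally spatial diamond. So the preimage of $V_t$ is the fiber at $t$ of a quasicompact open $V\subseteq P_S$ lying over $W$. The two pullbacks of $V$ to
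\[P_S\times_YP_S=P_S\times K^\circ\]
are quasicompact opens that agree over $t$. Their symmetric difference is constructible in their union, so its image in $\pi_0(S)$ is closed, and it misses $t$. Over an open and closed neighborhood of $t$, the open $V$ therefore descends to a quasicompact open subsheaf of $Y$ that contains $y$ and lies in $W$. So $Y$ is a locally spatial diamond.

By semicontinuity of Harder--Narasimhan polygons \cite[Theorem II.2.19]{FS21}, only finitely many isocrystals $(\breve E^n,b_t\varphi)$ occur over the quasicompact space $S$. By Proposition \ref{diamond}, $\dimt(Y\to S)<\infty$. So $\sigma$ is fdcs, and $\sigma_!$ is given by \cite[Definition 22.18]{Sch17}.

Finally, a v-stack that is representable in locally spatial diamonds over an Artin v-stack is itself Artin \cite[Proposition IV.1.8.(iii)]{FS21}. So (2) follows from (1) and (S1).
\end{proof}

\begin{thebibliography}{GHILZ26}

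\bibitem[AGLR22]{AGLR22} J. Ansch\"utz, I. Gleason, J. Louren\c{c}o, T. Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[Ans22]{Ans22} J. Ansch\"utz, \emph{Extending torsors on the punctured $\mathrm{Spec}(A_{\mathrm{inf}})$}, J. Reine Angew. Math. 783 (2022).

\bibitem[BS17]{BS17} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[dJ98]{dJ98} A. J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[FF18]{FF18} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[FS21]{FS21} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GHILZ26]{GHILZ26} I. Gleason, L. Hamann, A. B. Ivanov, J. Louren\c{c}o, K. Zou, \emph{On the schematic and analytic constructions of the local Langlands category}, arXiv:2606.02799.

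\bibitem[GIZ23]{GIZ23} I. Gleason, A. B. Ivanov, F. Zillinger, \emph{Meromorphic vector bundles on the Fargues--Fontaine curve}, arXiv:2307.00887.

\bibitem[Gle21]{Gle21} I. Gleason, \emph{On the geometric connected components of moduli spaces of $p$-adic shtukas and local Shimura varieties}, arXiv:2107.03579.

\bibitem[Gle24]{Gle24} I. Gleason, \emph{Specialization maps for Scholze's category of diamonds}, arXiv:2012.05483.

\bibitem[Gle26]{Gle26} I. Gleason, \emph{Stacks of $p$-adic shtukas and spatial kimberlites}, arXiv:2601.02741.

\bibitem[HV20]{HV20} P. Hamacher, E. Viehmann, \emph{Finiteness properties of affine Deligne--Lusztig varieties}, arXiv:1902.07752.

\bibitem[Ked05]{Ked05} K. S. Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. 10 (2005).

\bibitem[Ked20]{Ked20} K. S. Kedlaya, \emph{Some ring-theoretic properties of $A_{\mathrm{inf}}$}, in: $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

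\bibitem[KL15]{KL15} K. S. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Man22]{Man22} L. Mann, \emph{The 6-functor formalism for $\mathbb Z_\ell$- and $\mathbb Q_\ell$-sheaves on diamonds}, preprint, 2022.

\bibitem[PR21]{PR21} G. Pappas, M. Rapoport, \emph{$p$-adic shtukas and the theory of global and local Shimura varieties}, arXiv:2106.08270.

\bibitem[Sch17]{Sch17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW20]{SW20} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207, Princeton University Press, 2020.

\bibitem[Zha23]{Zha23} M. Zhang, \emph{A PEL-type Igusa stack and the $p$-adic geometry of Shimura varieties}, arXiv:2309.05152.

\bibitem[Zhu17]{Zhu17} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

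\end{thebibliography}

\end{document}
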